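# Bracket diagrams and Hochschild complexes: a proof by derivations

Claude

*Autonomous unpublished manuscript*

**Keywords.** Long knots, bracket diagrams, Hochschild complex, Poisson, Gerstenhaber and Batalin–Vilkovisky operads.

**Abstract.** Tourtchine identified three complexes of bracket diagrams, which come from the Vassiliev spectral sequence for long knots, with the normalized Hochschild complexes of the Poisson, Gerstenhaber and Batalin–Vilkovisky operads. We give one short proof for all three, over any commutative ring. Diagrams are the multilinear elements of a free algebra on odd generators. Splitting a point and erasing a point are derivations of this algebra. The first gives the differential, and the second gives the normalization.

## 0. Introduction

### 0.1. History of the subject

Vassiliev [V] studied the space of long knots in $\mathbb R^d$, $d\ge3$, through a spectral sequence built from the discriminant. Tourtchine [T1] described its first term by means of complexes of bracket diagrams. The result that he names as the main one of that paper is that three of these complexes are Hochschild complexes of operads, in the sense of Gerstenhaber and Voronov [GV]. It is stated in Section 0.2 and Theorems 3.3.3, 3.3.6 of [T1]. Sinha [Si] later obtained the Hochschild complex of the Poisson operad from a cosimplicial space.

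The proof in [T1] is a one-sentence remark that the difficulty lies in the signs. The English account [T2] gives no proofs and refers to the thesis [T], which I have not consulted. The result is recalled in [T3, Part II].

The route prepared in [T1] writes the differential as a commutator for an insertion operation on diagrams (Remarks 2.4.7, 2.4.39). This operation is defined separately for each parity of $d$, and with two auxiliary operators when asterisks are present. It then has to be matched with the signed composition in the operad.

### 0.2. Contents. Main result

**Theorem 3.2.1.** *Over any commutative ring, the complexes $CBD^{odd}$, $CBD^{even}$ and $CB_*D^{even}$ are naturally isomorphic to the normalized Hochschild complexes of the Poisson, Gerstenhaber and Batalin–Vilkovisky operads, respectively. The corresponding complexes of generalized diagrams are isomorphic to the full Hochschild complexes.* $\Box$

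Section 1 recalls the diagram complexes. Section 2 shows that diagrams lie in a free algebra, and that their sign rules are the Leibniz rule. Section 3 proves the theorem by one calculation common to the three cases.

No insertion operations, braces or bases of free Lie algebras are needed. The three-term rule for splitting an asterisk is forced by the Batalin–Vilkovisky relation. From [T1] we take only definitions, and we do not assume that the diagram differential has square zero. The passage from the discriminant to diagrams, and the homological comparison of the complexes with and without asterisks [T4], are separate results. They are neither used nor reproved here.

Several ingredients are borrowed. Encoding Hochschild signs by suspended arguments and (co)derivations is classical; see [St], and [KWZ] for operads. The odd letters are Tourtchine's. The description of the free algebras in Lemma 2.1.1 is known ([G], [T2, Section 1]). We include a proof valid over every ring, using the canonical deformation of a Gerstenhaber algebra from Tamarkin and Tsygan [TT].

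### 0.3. Notation

We write $\Bbbk$ for the ring of coefficients, $e$ for $d-1$, and $|a|$ for the degree of a homogeneous element. Operations on graded modules obey the Koszul sign rule.

## 1. The complexes of bracket diagrams

### 1.1. The spaces of diagrams

On a graded module with a product of degree $0$ and a bracket of degree $e$, a *derivation* is a homogeneous linear map $\theta$ such that

$$
\begin{aligned}
\theta(ab)&=\theta(a)\,b+(-1)^{|\theta||a|}\,a\,\theta(b),\\
\theta[a,b]&=[\theta a,b]+(-1)^{|\theta|(|a|+e)}[a,\theta b].
\end{aligned}\tag{1.1.1}
$$

An *$e$-Poisson algebra* is a unital graded commutative algebra with a bracket of degree $e$ such that $[a,b]=-(-1)^{(|a|+e)(|b|+e)}[b,a]$ and every $[c,\cdot\,]$ is a derivation. These are the Poisson algebras for odd $d$ and the Gerstenhaber algebras for even $d$.

For even $d$, a *Batalin–Vilkovisky (BV) algebra* has in addition an operator $\delta$ of degree $e$ with $\delta^2=0$ and

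$$
\delta(ab)=\delta(a)\,b+(-1)^{|a|}a\,\delta(b)-(-1)^{|a|}[a,b].\tag{1.1.2}
$$

The axioms imply $[c,1]=0$ and $\delta 1=0$.

We treat three cases together.

| $d$ | letters ($t\in\mathbb R$) | complex | operad $\mathcal O$ |
|---|---|---|---|
| odd | $x_t$ | $CBD^{odd}$ | Poisson |
| even | $x_t$ | $CBD^{even}$ | Gerstenhaber |
| even | $x_t,\ x_t^*$ | $CB_*D^{even}$ | BV |

Put $|x_t|=-1$ and $|x_t^*|=e-1$. Let $L$ be the free graded Lie algebra on the letters, with bracket of degree $e$. Let $F=S(L)$ be its graded symmetric algebra. The Leibniz extension of the bracket (the Poisson or Schouten bracket) makes $F$ an $e$-Poisson algebra.

**Definition 1.1.3.** A *generalized diagram* on a finite set $T\subset\mathbb R$ is a product of Lie monomials, its *components*, in which each $t\in T$ occurs exactly once, as $x_t$ or $x_t^*$, and no other point occurs. A point $t$ is *isolated* if the unstarred letter $x_t$ is itself a component. A *diagram* is a generalized diagram without isolated points. $\Box$

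Generalized diagrams are identified under increasing renumberings of their points. Let $F(n)$ be the span of those on $\{1,\dots,n\}$, with $F(0)=\Bbbk$, and let $B(n)\subset F(n)$ be the span of the diagrams. The module $F(n)$ is a direct sum indexed by the partition into components and the set of starred points. So there is a projection $P:F(n)\to B(n)$ that kills the summands with an isolated point.

**Remark 1.1.4.** The degree of a diagram is its weight $ie-n$ in [T1], where the complexity $i$ counts brackets and asterisks. For even $d$, that paper writes the product as $\wedge$ and uses the parity $|a|+1$; see its formulas (1.3.24)–(1.3.26).

We impose only multilinear identities. Extra relations such as $a^2=0$ for odd $a$ affect only words with a repeated letter, so they do not change $F(n)$. $\Box$

### 1.2. The differential

In a written expression, call the following symbols *marked*:

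- for odd $d$, all letters;
- for even $d$, the product signs and the starred letters.

Let $y$ be a letter of a generalized diagram $A$, and let $\nu$ be the number of marked symbols to its left. The *substitution* $A|_{y=C}$ is obtained by replacing $y$ with $C$ and multiplying by $(-1)^{(|C|-|y|)\nu}$. These are the sign rules of [T1, Sections 1.3.1, 1.3.2].

Put $k\pm=k\pm\frac13$. The letters are split by the rules

$$
\sigma(x_k)=x_{k-}x_{k+},\qquad
\sigma(x_k^*)=x_{k-}x_{k+}^*-x_{k-}^*x_{k+}-[x_{k-},x_{k+}].\tag{1.2.1}
$$

Let $A\in F(n)$ be a generalized diagram and $y_k$ its letter at the point $k$. Define

$$
DA=\sum_{k=1}^n A|_{y_k=\sigma(y_k)},\qquad \partial A=DA-x_0A+x_{n+1}A,\tag{1.2.2}
$$

renumbering each term so that it lies in $F(n+1)$.

The *complex of generalized diagrams* is $\bigoplus_nF(n)$ with the map $\partial$ [T1, Remarks 1.3.14, 1.3.35]. The *complex of diagrams*, named in the table, is $\bigoplus_nB(n)$ with the map $PD$ [T1, (1.3.7), (1.3.13), (1.3.28), (1.3.31)].

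## 2. Diagrams as elements of free algebras

### 2.1. Freeness

The operad $\mathcal O$ is generated by the unit $1\in\mathcal O(0)$, the product $m$, the operation $\lambda(a,b)=(-1)^{e|a|}[a,b]$ and, in the BV case, $\delta$. Its relations are the axioms of Section 1.1. The factor in $\lambda$ is the usual one that turns the signs in those axioms into Koszul signs.

**Lemma 2.1.1.** *In each of the three cases, $F$ is the free $\mathcal O$-algebra on the letters $x_t$. In the BV case, $\delta x_t=x_t^*$.* $\Box$

**Proof of Lemma 2.1.1:** A graded map from the letters to an $e$-Poisson algebra extends uniquely to a Lie homomorphism on $L$, and then to an algebra homomorphism on $S(L)$. The extension preserves brackets by the Leibniz rule. So $F$ is the free $e$-Poisson algebra on its letters, which settles the first two cases.

In the BV case, extend scalars to $F[\varepsilon]=F\oplus\varepsilon F$, where $|\varepsilon|=-e$ and $\varepsilon^2=0$. Thus $[\varepsilon a,b]=\varepsilon[a,b]$ and $[a,\varepsilon b]=-(-1)^{|a|}\varepsilon[a,b]$. Keep this bracket and take the new product

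$$a\star b=ab+[a,\varepsilon b].$$

The added term is graded symmetric and satisfies the Leibniz rule in each argument. Since $\varepsilon^2=0$, it follows that $\star$ is graded commutative and associative, with unit $1$. Each $[c,\cdot\,]$ is a derivation of the old product and of the bracket, and it commutes with $\varepsilon$ in the graded sense. Hence it is a derivation of $\star$. We have obtained a Gerstenhaber algebra.

By the first paragraph, there is a homomorphism from $F$ to this algebra with

$$x_t\mapsto x_t+\varepsilon x_t^*,\qquad x_t^*\mapsto x_t^*.$$

It is the identity modulo $\varepsilon$, so it has the form $a\mapsto a+\varepsilon\,\delta a$. Preservation of the product is exactly (1.1.2). Preservation of the bracket reads

$$
\delta[a,b]=[\delta a,b]-(-1)^{|a|}[a,\delta b].\tag{2.1.2}
$$

For any odd operator satisfying (1.1.2), applying that formula twice gives

$$
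\delta^2(ab)-\delta^2(a)\,b-a\,\delta^2(b)
=-(-1)^{|a|}\Big(\delta[a,b]-[\delta a,b]+(-1)^{|a|}[a,\delta b]\Big).\tag{2.1.3}
$$

So our $\delta^2$ is a derivation of the product, and by (2.1.2) also of the bracket. It kills the letters, hence it vanishes. Thus $F$ is a BV algebra.

Now let $R$ be any BV algebra, with elements $r_t$ of degree $-1$. By (2.1.3), identity (2.1.2) holds in $R$. A BV homomorphism sending $x_t$ to $r_t$ can only be the Gerstenhaber homomorphism given by $x_t\mapsto r_t$, $x_t^*\mapsto\delta r_t$. This map commutes with $\delta$ on the letters. By (1.1.2) and (2.1.2), it then commutes with $\delta$ everywhere. $\Box$

**Corollary 2.1.4.** *The map $\operatorname{ev}:\mathcal O(n)\to F(n)$, $f\mapsto f(x_1,\dots,x_n)$, is bijective.* $\Box$

**Proof of Corollary 2.1.4:** By the lemma, $F=\bigoplus_n\mathcal O(n)\otimes_{S_n}V^{\otimes n}$, where $V$ is the free module on the $x_t$. All the operations preserve the number of occurrences of each point; for $\delta$ this follows from (1.1.2) and (2.1.2). Therefore $F(n)$ is the part multilinear in $x_1,\dots,x_n$. The corresponding part of $V^{\otimes n}$ is a free $\Bbbk[S_n]$-module with generator $x_1\otimes\dots\otimes x_n$. $\Box$

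### 2.2. Substitutions are derivations

A derivation of an $\mathcal O$-algebra is a homogeneous linear map $\theta$ such that, for all $f\in\mathcal O(n)$,

$$
\theta f(a_1,\dots,a_n)=\sum_{k=1}^n(-1)^{|\theta|(|f|+|a_1|+\dots+|a_{k-1}|)}f(a_1,\dots,\theta a_k,\dots,a_n).\tag{2.2.1}
$$

For $f=m$ and $f=\lambda$ this is (1.1.1). For $f=\delta$ it says $\theta\delta=(-1)^{|\theta|}\delta\theta$.

On a free algebra, (2.2.1) extends any homogeneous choice of values on the generators to a derivation. We use two odd derivations of $F$:

$$
\theta_k(x_k)=x_{k-}x_{k+},\qquad \iota_k(x_k)=1,\qquad \theta_k(x_t)=\iota_k(x_t)=0\quad(t\ne k).
$$

**Lemma 2.2.2.** *On $F(n)$ we have $D=\theta_1+\dots+\theta_n$.* $\Box$

**Proof of Lemma 2.2.2:** In the BV case, $\theta_k$ kills $x_t^*$ for $t\ne k$, and (1.1.2) gives

$$
\theta_k(x_k^*)=-\delta(x_{k-}x_{k+})=x_{k-}x_{k+}^*-x_{k-}^*x_{k+}-[x_{k-},x_{k+}].
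$$

So in all cases $\theta_k$ sends the letter $y_k$ of a generalized diagram $A$ to $\sigma(y_k)$, and kills its other letters. It remains to compare signs.

An expression $a$ contains $|a|+e$ marked symbols modulo $2$, and a product sign counts as $e$ modulo $2$. Indeed, the first statement holds for letters and is preserved by products and brackets.

By (1.1.1), moving $\theta_k$ past "$a\,\cdot$" costs $(-1)^{|a|}$, and moving it past "$[a,$" costs $(-1)^{|a|+e}$. Each exponent is, modulo $2$, the number of marked symbols passed. The total sign is therefore $(-1)^\nu$, and $\theta_kA=A|_{y_k=\sigma(y_k)}$. $\Box$

In particular, $D$ and $\partial$ do not depend on how a diagram is written.

**Lemma 2.2.3.** *We have $B(n)=F(n)\cap\ker\iota_1\cap\dots\cap\ker\iota_n$.* $\Box$

**Proof of Lemma 2.2.3:** Since $\delta1=0$ and brackets with $1$ vanish, $\iota_k$ kills every component other than $x_k$. Write $A\in F(n)$ as $x_kA'+A''$, where $A'$ does not involve $k$, and $k$ is isolated in no term of $A''$. Then $\iota_kA=A'$. So $\iota_kA=0$ exactly when $A$ lies in the sum of those summands of $F(n)$ in which $k$ is not isolated. Now intersect over $k$. $\Box$

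## 3. Hochschild complexes of operads and complexes of diagrams

### 3.1. Hochschild complexes

The *Hochschild complex* of $\mathcal O$ is $\bigoplus_{n\geq0}\mathcal O(n)$ with the differential

$$
\partial_Hf=(-1)^{|f|}\Big(m\circ_2f+\sum_{k=1}^n(-1)^kf\circ_km+(-1)^{n+1}m\circ_1f\Big).\tag{3.1.1}
$$

Up to the factor $(-1)^{|f|}$, this is the cochain complex of the usual cosimplicial module of an operad with multiplication (see [Si, Section 2]). Its codegeneracies are the maps $f\mapsto f\circ_k1$. The *normalized* complex consists of the $f$ with $f\circ_k1=0$ for all $k$. As for any cosimplicial module, it is a subcomplex, and its inclusion is a quasi-isomorphism [W, Sections 8.3–8.4].

**Remark 3.1.2.** Formula (3.1.1) is the convention of [T2, Sections 2–3]. Changing its overall sign by a function of $n$ and $|f|$ gives an isomorphic complex. This covers [T1, (3.2.2)] on even operations.

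On odd operations, the sign rule [T1, (3.1.3)] needs the amendment that its author made in [T2]. Read literally with the Koszul rule, it gives a map whose square sends $\delta$ to $2\,m\circ_1(m\circ_1\delta)$. $\Box$

### 3.2. The isomorphism

**Theorem 3.2.1.** *For every commutative ring $\Bbbk$, and in each of the three cases of Section 1.1, the map*

$$\Phi(f)=(-1)^nf(x_1,\dots,x_n),\qquad f\in\mathcal O(n),$$

*is an isomorphism from the Hochschild complex of $\mathcal O$ onto the complex of generalized diagrams. It restricts to an isomorphism from the normalized Hochschild complex onto $CBD^{odd}$, $CBD^{even}$ or $CB_*D^{even}$, respectively.* $\Box$

**Proof of Theorem 3.2.1:** By Corollary 2.1.4, $\Phi$ is bijective. Let $f\in\mathcal O(n)$ and $A=\operatorname{ev}f$. The generators $x_t$ and the derivations $\theta_k,\iota_k$ are odd, while $m$ and $1$ are even. After renumbering, (2.2.1) and the Koszul rule give

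$$
\begin{aligned}
\theta_kA&=(-1)^{|f|+k-1}\operatorname{ev}(f\circ_km), &\qquad x_0A&=(-1)^{|f|}\operatorname{ev}(m\circ_2f),\\
\iota_kA&=(-1)^{|f|+k-1}\operatorname{ev}(f\circ_k1), & x_{n+1}A&=(-1)^{|f|+n}\operatorname{ev}(m\circ_1f).
\end{aligned}\tag{3.2.2}
$$

By Lemma 2.2.2,

$$
\partial A=\sum_{k=1}^n\theta_kA-x_0A+x_{n+1}A=-\operatorname{ev}(\partial_Hf).
$$

Hence $\partial\Phi=\Phi\partial_H$, which is the first assertion.

By the formula for $\iota_kA$ and Lemma 2.2.3, $\Phi$ maps the normalized complex onto $\bigoplus_nB(n)$. In particular, this module is stable under $\partial$. For $A\in B(n)$ we get

$$\partial A=P\partial A=PDA,$$

because $P$ kills $x_0A$ and $x_{n+1}A$. Thus $\partial$ restricts to the differential of the complex of diagrams. $\Box$

The isomorphism sends an operation of arity $n$ and degree $ie$ to a combination of generalized diagrams with $n$ points and complexity $i$. By its formula, it commutes with change of ring and with the morphism from the Gerstenhaber operad to the BV operad.

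### 3.3. Consequences

**Corollary 3.3.1.** *In the three cases, $\partial^2=0$ and $(PD)^2=0$. The inclusion of diagrams into generalized diagrams is a quasi-isomorphism.* $\Box$

**Proof of Corollary 3.3.1:** Transport the corresponding properties of the Hochschild complex by $\Phi$. $\Box$

For the quasi-isomorphism, [T1, Affirmations 1.3.16, 1.3.34] uses a separate filtration argument, whose acyclicity step is left to [T].

**Remark 3.3.2.** For $f\in\mathcal O(n)$ and $g\in\mathcal O(l)$, the Koszul rule gives

$$f(x_1,\dots,x_n)\,g(x_{n+1},\dots,x_{n+l})=(-1)^{n|g|}\operatorname{ev}\big(m(f,g)\big).$$

So $\Phi$ also takes the cup product $(-1)^{n|g|}m(f,g)$ to the concatenation of diagrams. $\Box$
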